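\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\newcommand{\bb}{\mathbb}
\newcommand{\ms}{\mathscr}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\comp}{comp}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Small examples and many components for flip graphs of products of two simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the flip graph of $\Delta^d \times \Delta^n$ is disconnected whenever $d \ge 4$ and $n \ge 139$, and that for each fixed $d \ge 4$ it has $2^{\Theta(n^{d-1})}$ connected components. We also exhibit a three-dimensional zonotope with 42 generators whose flip graph is disconnected. All of the constructions are explicit and can be checked by hand.
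\end{abstract}

\section{Introduction}

The \emph{flip graph} of a polytope has a vertex for each triangulation and an edge for each bistellar flip. Through the Cayley trick, the tight zonotopal tilings of a zonotope have a flip graph as well. We study how soon these graphs become disconnected, and how many pieces they break into.

For zonotopes, the first disconnected flip graph was found by Liu \cite{Liu18}. His zonotope is the three-dimensional permutohedron with each of its six generators repeated 97 times, and the tiling is chosen at random. He later perturbed a larger version of it to disprove the extension space conjecture \cite{LiuExt}. Our first result (Theorem~\ref{main1}) is that seven copies of each generator suffice. The random choices are replaced by a formula of period four.

For products of two simplices, connectivity holds for $\Delta^2 \times \Delta^n$ by Santos \cite{San05} and for $\Delta^3 \times \Delta^n$ by Liu \cite{LiuTet}. The main theorem of \cite{Liu18} is that it fails for $\Delta^4 \times \Delta^n$ when $n$ is about $4 \cdot 10^4$, and we know of no later improvement. We strengthen this theorem in two ways. We lower the threshold to $n = 139$ (Theorem~\ref{main2}). We then show that for every fixed $d \ge 4$ the flip graph of $\Delta^d \times \Delta^n$ has
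\[
2^{\Theta(n^{d-1})}
\]
components (Theorem~\ref{main3}). Thus there are far more components than regular triangulations, of which there are $n^{\Theta(n)}$ \cite{San05}. We do not claim that the numbers seven and 139 are the smallest possible.

The toric Hilbert scheme of a point set has at least as many connected components as the flip graph has components containing a unimodular triangulation \cite{MT02,SanHilb}. Every triangulation of $\Delta^d \times \Delta^n$ is unimodular, so our lower bounds hold for its toric Hilbert scheme too. The closest counting result known to us concerns a different graph: Gu and Knauer \cite{GK26} showed that the mutation graph of uniform oriented matroids of fixed rank $r \ge 10$ on $n$ elements has between $2^{\Omega(n^{r-8})}$ and $2^{O(n^{r-1})}$ components.

We use three ideas from \cite{Liu18}: refining a degenerate regular subdivision one cell at a time, finding a family of six-element circuits which prevent one another from being flipped, and using the fifth vertex of $\Delta^4$ to protect this family from flips on four-element circuits. The main new ingredients are the periodic formula, an arrangement of five copies of the small zonotope modeled on the king's graph, a way to make the orders defined by an arbitrary triangulation invariant under flips (Lemma~\ref{freeze}), and the fact that triangulations which agree on $\partial\Delta^d \times \Delta^n$ are connected by flips (Lemma~\ref{boundary}).

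Section 2 collects facts about triangulations. Section 3 treats zonotopal tilings and gives conditions for a set of triangulations to be closed under flips. Sections 4 and 5 contain the two small examples, and Section 6 counts components. Several proofs are deferred to the appendix, Section 7.

\section{Triangulations of a product of two simplices}

Standard facts which we state without proof can be found in \cite{DRS}.

Let $I$ be a finite set of \emph{rows} and $F$ a finite set of \emph{columns}. We identify $I \times F$ with the vertex set $\{(e_i,e_f)\}$ of $\Delta^{\abs{I}-1} \times \Delta^{\abs{F}-1}$, and also with the edge set of the complete bipartite graph on $I$ and $F$. Its elements are called \emph{points} and are written $(i,f)$ or $if$. The simplices are the forests, and the faces are the sets $I' \times F'$. A circuit $X = (X^+,X^-)$ is a cycle, split into its two perfect matchings. Throughout this section, $A$ is a subset of $I \times F$. Triangulations are simplicial complexes, so they are closed under taking subsets.

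\subsection{Flips}

A triangulation $\ms T$ of $A$ has a \emph{flip} on the circuit $X = (X^+,X^-)$ if the simplices $X \setminus \{x\}$, $x \in X^+$, belong to $\ms T$ and all have the same link. The flip replaces the joins of these simplices with the link by the joins of the simplices $X \setminus \{x\}$, $x \in X^-$, with the link. The simplices which disappear are exactly those containing $X^-$, and those which appear all contain $X^+$. We write $\comp(A)$ for the number of components of the flip graph.

A triangulation $\ms U$ of $B \subseteq A$ can be extended to $A$ by placing the other points one at a time, and any simplex of the extension contained in $B$ belongs to $\ms U$. If $B$ is a face of $A$, then a flip of $A$ either restricts to a flip of $B$ or does not affect $B$. Hence
\begin{equation} \label{monotone}
\comp(B) \le \comp(A) \quad \text{for every face $B$ of $A$.}
\end{equation}

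We will rule out flips with the following variant of \cite[Prop.~5.3]{Liu18}.

\begin{prop} \label{detour}
Suppose that some $\tau \in \ms T$ contains $X^-$, and also contains a path which joins two vertices of $X$ and is not contained in $X$. Then $\ms T$ has no flip on $X$.
\end{prop}

\begin{proof}
If there were a flip, $\tau$ would disappear, so $\tau \cup (X \setminus \{x\}) \in \ms T$ for some $x \in X^+$. But $X \setminus \{x\}$ connects all vertices of $X$, so this union is not a forest.
\end{proof}

\subsection{Regular subdivisions}

Let $\omega : A \to \bb R$ be a height function. For a matching $M$ let $\omega(M)$ be the sum of its heights, and for a circuit let $\omega(X) := \omega(X^+) - \omega(X^-)$. For $x \in \bb R^I$, put
\[
Q(x) := \{ if \in A : x_i - \omega(if) \ge x_j - \omega(jf) \text{ for all } jf \in A \}.
\]
These sets are cells of the regular subdivision $\ms S^\omega$, and they include all of its maximal cells \cite{DS04}. A circuit contained in a cell has $\omega(X) = 0$. If a refinement of $\ms S^\omega$ contains a matching $M$, then $\omega(M) \le \omega(M')$ for every matching $M' \subseteq A$ with the same vertices, because $M$ and $M'$ have the same barycenter.

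\begin{prop} \label{glue}
For each maximal cell $Q$ of $\ms S^\omega$, let $\eta_Q$ be a height function with $\eta_Q(X) \ne 0$ for all circuits $X \subseteq Q$. Suppose that the sign of $\eta_Q(X)$ is the same for all $Q \supseteq X$. Then the regular triangulations of the cells given by the $\eta_Q$ form a triangulation of $A$. It contains $X^-$ whenever the circuit $X$ is a cell of $\ms S^\omega$ and $\eta_Q(X) > 0$.
\end{prop}

\begin{proof}
The triangulation which $\eta_Q$ induces on a face $B$ of $Q$ consists of the subsets of $B$ containing no $X^+$ with $X \subseteq B$ and $\eta_Q(X) > 0$. This does not depend on $Q$.
\end{proof}

\subsection{Matchings}

The next facts are familiar from the description of triangulations by matchings \cite{OY13,LS18}. We include short proofs in the appendix.

\begin{prop} \label{match}
Let $\ms T$ be a triangulation of $I \times F$.
\begin{enumerate}
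\item $\ms T$ does not contain two different matchings with the same vertices.
\item If $\sigma \in \ms T$ is a nonempty tree and $v$ is a row or column not on $\sigma$, then $\sigma \cup \{vu\} \in \ms T$ for some vertex $u$ of $\sigma$. We say that $v$ \emph{attaches} at $u$.
\item A path belongs to $\ms T$ if the two matchings formed by its alternate edges do.
\item If $\ms T' \ne \ms T$ is another triangulation, there is a circuit with $X^- \in \ms T$ and $X^+ \in \ms T'$.
\end{enumerate}
\end{prop}

For distinct rows $i$ and $j$, write $f <_{ij} g$ if $f \ne g$ and $\{if,jg\} \in \ms T$. This is a linear order on $F$, and it determines the restriction of $\ms T$ to $\{i,j\} \times F$. We call these the \emph{orders} of $\ms T$; they form its system of permutations in the sense of Ardila and Ceballos \cite{AC13}.

\section{Zonotopal tilings and barriers}

\subsection{The zonotope of a multigraph}

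Let $G$ be a loopless multigraph with vertex set $I$ and edge set $F$. We continue to call its edges columns. The \emph{type} of a column is its pair of ends. The set
\[
Z(G) := \{ if : i \text{ is an end of } f \} \subseteq I \times F
\]
is the Cayley embedding of the zonotope with a generator $e_i - e_j$ for each column of type $\{i,j\}$. By the Cayley trick \cite{HRS00}, the flip graph of tight tilings of this zonotope is the flip graph of $Z(G)$.

For a directed path or cycle $p = (i_0,f_1,i_1,\dots,f_k,i_k)$ in $G$, let
\[
p^+ := \{ i_0f_1, \dots, i_{k-1}f_k \}, \qquad p^- := \{ i_1f_1, \dots, i_kf_k \}.
\]
The circuits of $Z(G)$ are the pairs $(C^+,C^-)$ for directed cycles $C$ of $G$. We say that $C$ is \emph{positive} in a triangulation if the triangulation contains $C^-$.

The points of $Z(G)$ in any set of columns form a face of $Z(G)$. In particular, if the columns form a forest in $G$, then these points form a simplex of every triangulation of $Z(G)$. Every triangulation of $Z(G)$ therefore contains all \emph{type matchings}, by which we mean the two-element matchings in $Z(G)$ whose columns have different types.

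Now give each column $f$ of type $\{i,j\}$ a real \emph{length} $\ell_{ij}(f) = -\ell_{ji}(f)$ from $i$ to $j$, with parallel columns receiving different lengths. The length $\ell(p)$ of a directed path or cycle is the sum of the lengths along it. A subgraph is \emph{balanced} if all of its cycles have length zero.

\begin{prop} \label{tiling}
For each 2-connected balanced subgraph $H$ of $G$, let $\phi_H$ be a linear functional on the real cycle space of $H$ which is nonzero on every cycle. Suppose that the sign of $\phi_H(C)$ depends only on $C$. Then $Z(G)$ has a triangulation in which $C$ is positive whenever $\ell(C) > 0$, and whenever $\ell(C) = 0$ and $\phi_H(C) > 0$.
\end{prop}

\begin{proof}
Choose $\omega$ with $\omega(if) - \omega(jf) = \ell_{ij}(f)$. The columns having both points in a maximal cell $Q$ of $\ms S^\omega$ form a balanced subgraph. Its cycle space is the direct sum of the cycle spaces of its blocks, so there is a height function $\eta_Q$ which agrees with $\phi_H$ on the cycles of each block $H$. Apply Proposition~\ref{glue}. The last assertion holds because every circuit is a face of $Z(G)$.
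\end{proof}

\subsection{Sets of triangulations closed under flips}

Fix a set $\ms C$ of directed triangles of $G$. We call $\ms C$ \emph{self-supporting} if every $C \in \ms C$ lies in a subgraph $K_4$ of $G$ whose other three triangles, suitably directed, belong to $\ms C$ and have sum $C$ in the cycle space.

An \emph{arch} is a directed path with two columns. Let
\begin{equation} \label{arches}
p = (i,u,a,w,j), \qquad q = (i,u',b,w',j)
\end{equation}
be arches from $i$ to $j$ with different middle rows $a$ and $b$. We write $p \prec q$ if for some column $c$ of type $\{a,b\}$, the triangles $(i,u',b,c,a,u,i)$ and $(b,w',j,w,a,c,b)$ belong to $\ms C$. These triangles have sum $q - p$. Reversing both arches reverses the relation $\prec$.

Suppose that $\ms C$ is self-supporting, and write a member of $\ms C$ as an arch $q$ from $i$ to $j$ followed by a column $f$. The definition says precisely that
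\begin{equation} \label{pred}
\text{there is an arch $p \prec q$ such that $p$ followed by $f$ is also in $\ms C$.}
\end{equation}

The following is essentially \cite[Prop.~5.4]{Liu18}. We prove the form we need in the appendix.

\begin{prop} \label{block}
Let $\ms T$ be a triangulation of $I \times F$ which contains all type matchings and in which all members of $\ms C$ are positive. Let $p \prec q$ be as in \eqref{arches}, and let $f$ be a column whose type contains $i$ but neither $a$ nor $b$. Suppose that $\{if\} \cup p^-$ and $M := \{if\} \cup q^-$ belong to $\ms T$. If there is a circuit $X$ with $X^- = M$ all of whose two-element subsets belong to $\ms T$, then $M \cup p^+ \cup p^- \in \ms T$.
\end{prop}

The condition on two-element subsets holds whenever there is a flip on $X$, while the conclusion excludes this flip by Proposition~\ref{detour}. This gives Liu's criterion for zonotopes.

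\begin{lem}[{Liu \cite[Lem.~4.3]{Liu18}}] \label{closed1}
If $\ms C$ is self-supporting, then the set of triangulations of $Z(G)$ in which all members of $\ms C$ are positive is closed under flips.
\end{lem}

\begin{proof}
Suppose that a flip on $X$ removes $C^-$ from such a triangulation $\ms U$, where $C \in \ms C$. Then $X$ is a cycle of $G$ using only columns of $C$, so $X = C$. Extend $\ms U$ to $I \times F$ and apply \eqref{pred} and Proposition~\ref{block}. The resulting simplex lies in $Z(G)$ and hence in $\ms U$, contradicting Proposition~\ref{detour}.
\end{proof}

If $\ms C$ is nonempty and self-supporting, then its members cannot all be positive in a regular triangulation of $Z(G)$ or of $I \times F$. Otherwise the numbers $\omega(C)$, $C \in \ms C$, would be positive, and the least of them would be a sum of three others.

In $I \times F$ the type matchings can be flipped, so they need protection too. For this we use cycles of the relation $\prec$. They are analogous to the directed cycles of non-Euclidean oriented matroid programs; compare \cite{San01}.

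\begin{defn}
A \emph{barrier} from $i$ to $j$ through $\{a,b\}$ is a cycle $p_1 \prec p_2 \prec \dots \prec p_s \prec p_1$ of arches from $i$ to $j$ with middle rows in $\{a,b\}$. Let $f$ be a column whose type contains neither $a$ nor $b$. In a triangulation $\ms T$, we say that $f$ is \emph{below} the barrier if its type contains $i$ and $\{if\} \cup p_t^- \in \ms T$ for all $t$. It is \emph{above} the barrier if its type contains $j$ and $\{jf\} \cup p_t^+ \in \ms T$ for all $t$.
\end{defn}

Being above a barrier is the same as being below the reversed barrier from $j$ to $i$. In the triangulation of Proposition~\ref{tiling}, a column $f$ of type $\{i,j\}$ is below the barrier if $\ell_{ij}(f) < \ell(p_t)$ for all $t$, and above it if $\ell_{ij}(f) > \ell(p_t)$ for all $t$. If $f$ is below and $g$ is above a barrier in a triangulation $\ms T$ of $I \times F$, then Proposition~\ref{match}(3) gives
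\begin{equation} \label{separate}
\{if,jg\} \cup p_1^+ \cup p_1^- \in \ms T.
\end{equation}

\begin{lem} \label{closed2}
Assume that every pair of rows is the type of some column and that $\ms C$ is self-supporting. Let $\ms T$ be a triangulation of $I \times F$ which contains a triangulation of $Z(G)$ and in which all members of $\ms C$ are positive. Suppose that
\begin{itemize}
\item[$(\ast)$] for all distinct rows $i$, $j$, $k$, there is a barrier from $i$ to $j$ avoiding $k$ such that every column of type $\{i,j\}$ is above it.
\end{itemize}
Then in every triangulation in the component of $\ms T$, all members of $\ms C$ are positive, and every column which is below (or above) a barrier in $\ms T$ is still below (or above) it.
\end{lem}

\begin{proof}
Let $\ms M \subseteq \ms T$ consist of the type matchings, the matchings $C^-$ for $C \in \ms C$, and the matchings $\{if\} \cup q^-$, where $q$ belongs to a barrier starting at $i$ and $f$ is below that barrier in $\ms T$. Every two-element subset of a member of $\ms M$ is a type matching. So it suffices to show that a triangulation $\ms T' \supseteq \ms M$ has no flip on a circuit $X$ with $X^- \in \ms M$.

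Suppose that $\abs{X^-} = 3$, and write $X^- = \{if\} \cup q^-$. There is an arch $p \prec q$ with $\{if\} \cup p^- \in \ms M$, given either by \eqref{pred} or by the predecessor of $q$ in its barrier. Propositions~\ref{block} and \ref{detour} exclude the flip.

Suppose that $X^- = \{if,jg\}$. If neither column has type $\{i,j\}$, choose a column $c$ which does. Then $\{if,jc\}$ and $\{ic,jg\}$ are type matchings, so $\{if,ic,jc,jg\} \in \ms T'$ by Proposition~\ref{match}(3), and Proposition~\ref{detour} applies. Otherwise we may assume that $g$ has type $\{i,j\}$ and $f$ has type $\{i,k\}$ with $k \ne j$. Take the barrier given by $(\ast)$. The column $f$ forms a forest with each of its arches, so $f$ is below it in $\ms T$. Since $\ms T' \supseteq \ms M$, we have \eqref{separate} for $\ms T'$, and again Proposition~\ref{detour} applies.
\end{proof}

\section{A zonotope with 42 generators}

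\begin{thm} \label{main1}
The three-dimensional zonotope generated by seven copies of each vector $e_i - e_j$, $1 \le i < j \le 4$, has a disconnected flip graph.
\end{thm}

\subsection{A periodic rule for directing triangles}

For an integer $y$, let $h(y) = 1$ if $y \equiv 0,1 \pmod 4$ and $h(y) = -1$ otherwise. Then
\begin{equation} \label{hid}
h(y+2) = -h(y), \qquad h(y)h(y+1) = (-1)^y.
\end{equation}
Let $P_1$, $P_2$, $P_3$, $P_4$ be the corners of a unit square, listed counterclockwise from the lower left, and consider the complete graph on them. Let $\Theta_t$ be the counterclockwise triangle with right angle at $P_t$, so that $\Theta_1 - \Theta_2 + \Theta_3 - \Theta_4 = 0$. Given an integer \emph{level} $y_t$ for each $P_t$, define
\begin{equation} \label{signs}
\begin{aligned}
s_1 &:= h(y_1+y_2+2y_4), &\qquad s_2 &:= h(y_1+y_2+2y_3+1), \\
s_3 &:= h(y_3+y_4+2y_2+3), &\qquad s_4 &:= h(y_3+y_4+2y_1).
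\end{aligned}
\end{equation}
We call $s_t$ the \emph{sign} of the $t$-th triangle, and we call the directed triangle $s_t\Theta_t$ \emph{preferred}. The sign depends only on the levels of the three corners of the triangle, and it is unchanged when a constant is added to all of them. It sums to zero when any one of these three levels runs over four consecutive integers.

\begin{prop} \label{square}
The following hold.
\begin{enumerate}
\item For any levels, exactly one preferred triangle is the sum of the other three.
\item Fix $t$ and the levels of the corners of $\Theta_t$. Among any four consecutive values of the remaining level, there is one for which $s_t\Theta_t$ is the sum of the other three.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{hid}, $s_1s_2 = (-1)^{y_1+y_2+y_3+y_4} = -s_3s_4$. The four numbers $o_t := (-1)^ts_t$ therefore have product $-1$, so one of them differs from the other three. Since $\sum_t o_t(s_t\Theta_t) = 0$, this proves part 1. If part 2 failed, we would have $\sum_{t' \ne t} o_{t'} = o_t$ for all four values. Summing over these values gives $0 = 4o_t$, which is absurd.
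\end{proof}

The \emph{square functional} is the linear functional on the cycle space which is $1$ on the three summands in part 1. It is $3$ on the remaining preferred triangle. Each 4-cycle is, up to sign, a sum of two of the summands, so it has value $\pm 2$.

\subsection{Proof of Theorem~\ref{main1}}

Let $G$ have rows $P_1,\dots,P_4$, with columns of lengths $-3,\dots,3$ between each pair. A connected balanced subgraph $H$ gives levels to its rows, uniquely up to a common constant, such that each of its columns from $P_s$ to $P_t$ has length $y_t - y_s$. If $H$ is 2-connected, choose any missing level arbitrarily and let $\phi_H$ be the restriction of the square functional. The sign of $\phi_H(C)$ depends only on $C$: for a triangle it is given by \eqref{signs}, and a 4-cycle determines all four levels.

Let $\ms C$ be the set of preferred balanced triangles. By Proposition~\ref{tiling}, they are all positive in some triangulation of $Z(G)$. The three levels of a balanced triangle lie in a set of four consecutive integers, and giving the fourth row any level in this set yields a balanced $K_4$ in $G$. So $\ms C$ is self-supporting by Proposition~\ref{square}(2). By Lemma~\ref{closed1} and the remark after it, our triangulation is not connected to any regular triangulation. \qed

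\section{The product $\Delta^4 \times \Delta^{139}$}

\begin{thm} \label{main2}
The flip graph of $\Delta^d \times \Delta^n$ is disconnected for all $d \ge 4$ and $n \ge 139$.
\end{thm}

We will put a copy of the previous construction on each four of five rows, in such a way that any two copies share seven columns.

\subsection{A multigraph on five rows}

The \emph{king's graph} has vertex set $\bb Z^2$, and two vertices are adjacent if they differ by a \emph{step}, that is, a nonzero element of $\{-1,0,1\}^2$. For $v = (v_1,v_2) \in \bb Z^2$, put
\[
\chi(v) := v_1 + 2v_2 \in \bb Z_5, \qquad \lambda(v) := \frac{\sqrt 2}{10}\, v_1 + \frac{\sqrt 3}{100}\, v_2.
\]
We call $\chi(v)$ the \emph{color} of $v$. Adjacent vertices have different colors.

Let $N \equiv 3 \pmod 4$ be positive. The multigraph $G_N$ has row set $\bb Z_5$. For each row $i$, step $v$, and integer $r$ with $\abs{r} \le N$, it has a column $[i,v,r]$ of length $r + \lambda(v)$ from $i$ to $i + \chi(v)$. The column $[i+\chi(v),-v,-r]$ is this same column traversed backwards. Thus $G_N$ has $20(2N+1)$ columns, and $G_3$ has $140$.

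Theorem~\ref{main2} needs only $G = G_3$. For use in Section 6, we let $G$ be any multigraph obtained from $G_N$ by adding \emph{extra} columns of type $\{2,3\}$ whose lengths $\ell_{23}$ lie in $(0,N)$. We require these lengths, together with $1$, $\sqrt 2$, $\sqrt 3$, to be linearly independent over $\bb Q$.

A cycle of $G$ is balanced exactly when it has no extra column and both its steps $v$ and its integers $r$ sum to zero. Hence a 2-connected balanced subgraph can be \emph{drawn} in the king's graph: each of its rows $i$ is placed at a vertex of color $i$ and given a level, so that the column $[i,v,r]$ changes the position by $v$ and the level by $r$. The drawing is unique up to translation and a common shift of the levels. Conversely, two adjacent vertices whose levels differ by at most $N$ determine a column.

A triangle of the king's graph lies in a unique unit square, so \eqref{signs} gives each balanced triangle a preferred direction. Let $\ms C$ be the set of preferred balanced triangles. The levels of such a triangle lie among $N+1 \ge 4$ consecutive integers, so $\ms C$ is self-supporting by Proposition~\ref{square}(2), as before.

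\subsection{Construction of a tiling}

A \emph{cross} is a vertex of the king's graph together with its four horizontal and vertical neighbors. A \emph{P-shape} is a unit square together with a fifth vertex adjacent to two of its corners. The following is proved in the appendix.

\begin{prop} \label{shapes}
A set of vertices with distinct colors which induces a 2-connected subgraph of the king's graph is contained in a cross or a P-shape.
\end{prop}

\begin{prop} \label{kingtiling}
There is a triangulation $\ms U$ of $Z(G)$ in which all members of $\ms C$ and all cycles of positive length are positive.
\end{prop}

\begin{proof}
Draw a 2-connected balanced subgraph $H$ inside a cross or a P-shape, and choose any missing levels arbitrarily. We define a functional on the cycle space of this shape and let $\phi_H$ be its restriction.

A cross induces a wheel with four triangles. Give a counterclockwise triangle the value $4$ if its sign is $1$, and $-1$ if its sign is $-1$. Every counterclockwise cycle is the sum of the triangles it encloses. Its value is positive if one of them has sign $1$, and negative otherwise. If the center has level $y$ and its east, north, west, and south neighbors have levels $y_e$, $y_n$, $y_w$, $y_s$, then the four signs are
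\[
h(y+y_e+2y_n), \quad h(y+y_e+2y_s), \quad h(y+y_w+2y_n+1), \quad h(y+y_w+2y_s+3).
\]
The first two have product $(-1)^{y_n+y_s}$, and the last two have the opposite product. So at least one sign is $1$, and the counterclockwise rim always has positive value.

A P-shape induces a $K_4$ with a triangle attached along a side of the square. On the $K_4$ use the square functional. Give the attached counterclockwise triangle the value $4$ if its sign is $1$, and $-1/2$ if its sign is $-1$. Cycles of the $K_4$ have values in $\{\pm1,\pm2,\pm3\}$, so no cycle of the P-shape has value zero.

We check that the sign of $\phi_H(C)$ depends only on $C$. A triangle has positive value exactly when it is preferred. A 5-cycle determines the whole shape and its levels. There are three kinds of 4-cycles. One which lies in a unit square determines the square functional. The rim of a cross was treated above. Any other 4-cycle bounds the union of two triangles lying on opposite sides of a horizontal or vertical edge. In both shapes, its counterclockwise value is positive if and only if at least one of these two triangles has sign $1$. Proposition~\ref{tiling} completes the proof.
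\end{proof}

\subsection{Construction of barriers}

\begin{prop} \label{barriers}
For all distinct rows $i$, $j$, $a$, $b$, there is a barrier from $i$ to $j$ through $\{a,b\}$ such that every column of type $\{i,j\}$ is above it in $\ms U$.
\end{prop}

\begin{proof}
First let $a = 0$ and $b \in \{1,2\}$. Place row $0$ at the origin with level $\alpha$. Place row $b$ at $(1,0)$ if $b = 1$ and at $(0,1)$ if $b = 2$, with level $\beta$. For a common neighbor $P$ with level $\gamma$, let $\sigma_P$ be $1$ if the triangle $0 \to b \to P \to 0$ is preferred and $-1$ otherwise. From \eqref{signs} we read off the following values.
\[
\begin{array}{c|c|c}
\multicolumn{3}{c}{b = 1} \\
P & \chi(P) & \sigma_P \\ \hline
(0,1) & 2 & h(\alpha+\beta+2\gamma) \\
(0,-1) & 3 & -h(\alpha+\beta+2\gamma) \\
(1,-1) & 4 & h(\alpha+\beta+2\gamma+1)
\end{array}
\qquad
\begin{array}{c|c|c}
\multicolumn{3}{c}{b = 2} \\
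P & \chi(P) & \sigma_P \\ \hline
(-1,1) & 1 & h(2\alpha+\beta+\gamma+3) \\
(1,1) & 3 & -h(2\alpha+\beta+\gamma) \\
(-1,0) & 4 & h(\alpha+2\beta+\gamma+1)
\end{array}
\]

Let $P$ and $P'$ be the listed vertices of colors $i$ and $j$, and give them levels $0$ and $\gamma$. Let $p_\alpha$ and $q_\beta$ be the resulting arches from $i$ to $j$ through $0$ and $b$. They have length $\gamma + \lambda(P'-P)$. Provided that adjacent vertices have levels differing by at most $N$, we have $p_\alpha \prec q_\beta$ if $(\sigma_P,\sigma_{P'}) = (-1,1)$, and $q_\beta \prec p_\alpha$ if $(\sigma_P,\sigma_{P'}) = (1,-1)$. Each line of the next table gives two values of $\alpha$ and two of $\beta$, and lists the signs at the four pairs $(\alpha,\beta)$ in lexicographic order.
\begin{equation} \label{table}
\begin{array}{c|c|c|c|c|c|c}
b & (i,j) & \gamma \bmod 4 & \alpha & \beta & \sigma_P & \sigma_{P'} \\ \hline
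1 & (2,3) & 0 & 1,3 & 1,3 & {-}{+}{+}{-} & {+}{-}{-}{+} \\
1 & (3,4) & 0 & 1,3 & 1,3 & {+}{-}{-}{+} & {-}{+}{+}{-} \\
2 & (1,3) & 0 & 1,2 & 1,3 & {-}{+}{+}{-} & {+}{-}{-}{+} \\
2 & (1,4) & 0 & 2,3 & 2,3 & {+}{-}{-}{+} & {-}{+}{+}{-} \\
2 & (3,4) & 0 & 2,3 & 1,2 & {-}{+}{+}{-} & {+}{-}{-}{+} \\
1 & (2,4) & 3 & 1,3 & 1,3 & {-}{+}{+}{-} & {+}{-}{-}{+}
\end{array}
\end{equation}
In each line the four arches form a barrier. To cover both $(i,j)$ and $(j,i)$, we need for each line one barrier from $i$ to $j$ with all columns of type $\{i,j\}$ below it, and one with all of them above it.

In the first five lines, take $\gamma = N+1$ for the first barrier. For the second, take $\gamma = -(N+1)$ and subtract $4$ from the values of $\alpha$ and $\beta$. All the required columns exist. Every column of $G$ has length less than $N + 1/2$ in absolute value, and $\abs{\lambda(P'-P)} < 1/2$, so both barriers are as required.

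In the last line, take $\gamma = N$. The columns from $2$ to $4$ have steps $(0,1)$ and $(-1,-1)$, and
\[
\lambda(P'-P) = \lambda(1,-2) > \lambda(0,1) > \lambda(-1,-1).
\]
So they are all below this barrier. For the other barrier, let $g := [2,(-1,-1),-N]$, which is the column of least length from $2$ to $4$. It is drawn as a diagonal of a unit square whose other corners have colors $0$ and $1$. Let $\ms A$ be the set of arches $p$ from $2$ to $4$ such that $g$ followed by the reverse of $p$ belongs to $\ms C$. The middle level of a balanced triangle on $g$ can take $N+1$ consecutive values, so both signs occur and $\ms A$ is nonempty. By \eqref{pred}, applied to the reversed arches, each $p \in \ms A$ satisfies $p \prec q$ for some $q \in \ms A$. Hence $\ms A$ contains a barrier through $\{0,1\}$. The column $g$ is above it by the definition of $\ms A$. The other columns from $2$ to $4$ are above it because their lengths exceed $\ell_{24}(g)$, which is the length of its arches.

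Finally, translation by $(1,0)$ adds $1$ to every row and preserves $G_N$, its lengths, and $\ms C$. Every pair $\{a,b\}$ is a translate of $\{0,1\}$ or $\{0,2\}$. The extra columns do not affect the translated arguments: the bound $N + 1/2$ includes them, and $\{2,3\}$ is not a translate of $\{2,4\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Take $G = G_3$, and extend $\ms U$ to a triangulation $\ms T$ of the product with $5$ rows and $140$ columns, which is $\Delta^4 \times \Delta^{139}$. Proposition~\ref{barriers} gives $(\ast)$. By Lemma~\ref{closed2}, all members of $\ms C$ are positive throughout the component of $\ms T$, so this component contains no regular triangulation. The general case follows from \eqref{monotone}.
\end{proof}

\section{The number of components}

\begin{thm} \label{main3}
For every $d \ge 4$ there are constants $c_1, c_2 > 0$ such that for all $n \ge 139$,
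\[
2^{c_1n^{d-1}} \le \comp(\Delta^d \times \Delta^n) \le 2^{c_2n^{d-1}}.
\]
\end{thm}

\subsection{The upper bound}

\begin{lem} \label{boundary}
Let $\abs{I} = m \ge 3$. If two triangulations $\ms T$ and $\ms T'$ of $I \times F$ agree on $I' \times F$ for every proper subset $I'$ of $I$, then they are connected by flips.
\end{lem}

\begin{proof}
Assume that $\ms T \ne \ms T'$, and call a circuit a \emph{conflict} if $X^- \in \ms T$ and $X^+ \in \ms T'$. By parts 4 and 1 of Proposition~\ref{match}, a conflict exists and it uses every row. So we can label the rows by $\bb Z_m$ in such a way that there is a conflict of the form
\[
X^+ = \{ (t,f_t) : t \in \bb Z_m \}, \qquad X^- = \{ (t+1,f_t) : t \in \bb Z_m \}.
\]
Among the conflicts of this form, choose one for which $(f_t)$ is minimal in the product of the orders $<_{t,t+1}$ of $\ms T$. We claim that $\ms T$ has a flip on $X$.

For $x \in X^+$, the matching $X^+ \setminus \{x\} \in \ms T'$ misses a row and so belongs to $\ms T$. Hence $X \setminus \{x\} \in \ms T$ by Proposition~\ref{match}(3). This path connects all rows, so a maximal simplex containing it has exactly one further point in each column not on $X$. To see that the links agree, it is therefore enough to show that for each column $g$ not on $X$, only one row $a$ satisfies $X^- \cup \{ag\} \in \ms T$.

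Suppose that two rows $a \ne b$ do. There is a row $k$ with $X^+ \cup \{kg\} \in \ms T'$. Exchanging $a$ and $b$ if necessary, we may assume that $k$ lies in the cyclic interval $a+1,\dots,b$. Then
\[
\{(a,g),(a+1,f_a),\dots,(k,f_{k-1})\} \in \ms T, \qquad \{(a,f_a),\dots,(k-1,f_{k-1}),(k,g)\} \in \ms T'.
\]
These two matchings form a conflict, so they use every row. Thus $k = a-1 = b$, and the new conflict is $X$ with $f_k$ replaced by $g$. But $\{(k,g),(k+1,f_k)\} \subseteq X^- \cup \{bg\}$, so $g <_{k,k+1} f_k$. This contradicts minimality and proves the claim.

Since $X^+$ and $X^-$ use every row, the flip does not affect any $I' \times F$, and its only effect on matchings is to replace $X^-$ by $X^+$. The number of matchings in $\ms T \setminus \ms T'$ decreases, and we finish by induction.
\end{proof}

\begin{prop} \label{count}
If $\abs{I} = m \ge 3$ and $\abs{F} = n$, then $I \times F$ has at most $4^{m(n+1)^{m-1}}$ triangulations.
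\end{prop}

This is proved in the appendix. By Lemma~\ref{boundary}, the component of a triangulation of $\Delta^d \times \Delta^n$ is determined by its restrictions to the $d+1$ faces $\Delta^{d-1} \times \Delta^n$. Therefore
\[
\comp(\Delta^d \times \Delta^n) \le 4^{d(d+1)(n+2)^{d-1}},
\]
which is the upper bound in Theorem~\ref{main3}.

\subsection{Freezing the orders of a triangulation}

\begin{lem} \label{freeze}
Let $\abs{I} = m \ge 5$, and let $\ms T_0$ be any triangulation of $I \times F_0$. There are a set $F \supseteq F_0$ with $\abs{F} \le \bigl(1 + 160\binom m2\bigr)\abs{F_0}$ and a triangulation $\ms T \supseteq \ms T_0$ of $I \times F$ such that every triangulation in the component of $\ms T$ has the same orders on $F_0$ as $\ms T_0$.
\end{lem}

\begin{proof}
Let $n := \abs{F_0}$. We treat the pairs of rows one at a time, adding at most $160n$ columns for each. An order which is constant on the component stays so after later extensions, because a flip restricts to a flip or to the identity on each face.

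Suppose that we have reached a triangulation $\ms T_1$ of $I \times F_1$. Label five of the rows by $\bb Z_5$ so that the next pair is $\{2,3\}$. Let $N := 4n-1$, and let $F_2$ be the set of columns of $G_N$, so that $\abs{F_2} \le 160n$. Form $G$ by adding the elements of $F_1$ as extra columns. Choose their lengths to increase along the order $<_{23}$ of $\ms T_1$, with the $k$-th element of $F_0$ having length in $(4k-3,4k-2)$. The triangulation $\ms U$ of Proposition~\ref{kingtiling} has the same order $<_{23}$ on $F_1$ as $\ms T_1$, so the two agree on $\{2,3\} \times F_1$.

We next find a triangulation of $I \times (F_1 \cup F_2)$ containing both $\ms T_1$ and $\ms U$. Let $\rho(2) = \rho(3) = 0$, and let $\rho$ take the values $1,\dots,m-2$ on the other rows. Put $\omega(if) = \rho(i)$ for $f \in F_1$ and $\omega(if) = 0$ for $f \in F_2$. For $0 \le t \le m-2$, let
\[
A_t := \{i : \rho(i) \le t\} \times F_1, \qquad B_t := \{i : \rho(i) \ge t\} \times F_2.
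\]
The maximal cells of $\ms S^\omega$ are the sets $A_t \cup B_t$. Indeed, $A_t \cup B_t = Q(x)$ for $x_i = \min(\rho(i),t)$. For any $x$, if $i$ maximizes $x - \rho$ and $j$ maximizes $x$, then $\rho(i) \le \rho(j)$, so $Q(x)$ lies in one of these sets.

The cell $A_0 \cup B_0$ contains $Z(G)$. Triangulate it by an extension $\ms U'$ of $\ms U$. For $t \ge 1$ and $s \le t$, the graphs $A_s$ and $B_t$ share at most one vertex, so $A_s \cup B_t$ is a join, and its triangulations are exactly the joins of triangulations of $A_s$ and $B_t$. For $t \ge 1$, triangulate $A_t \cup B_t$ by the join of the restrictions of $\ms T_1$ to $A_t$ and of $\ms U'$ to $B_t$. These triangulations agree on the common faces $A_s \cup B_t$, $s < t$. Together they form a triangulation $\ms T_2$ containing $\ms T_1$ and $\ms U$.

By Proposition~\ref{barriers}, Lemma~\ref{closed2} applies to the restriction of $\ms T_2$ to $\bb Z_5 \times (F_1 \cup F_2)$. For $1 \le k < n$, the first line of \eqref{table} with $\gamma = 4k$ gives a barrier from $2$ to $3$ whose arches have length $4k + \lambda(0,-2)$. The $k$-th element of $F_0$ is below it and the next element is above it. By Lemma~\ref{closed2} and \eqref{separate}, the order $<_{23}$ on $F_0$ is constant on the component of $\ms T_2$.
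\end{proof}

\subsection{Construction of many triangulations}

It remains to find many triangulations which cannot be connected without changing an order. Fix $d \ge 4$ and a positive integer $L$, and let
\[
R := \{ (r_0,\dots,r_{d-1}) \in \{-L,\dots,L\}^d : r_0 + \dots + r_{d-1} = 0 \}.
\]
Then $\abs{R} \ge (L/d)^{d-1}$. We will construct a triangulation $\ms T_E$ for each subset $E \subseteq R$.

Let $I := \{0,0',1,\dots,d-1\}$. Each row has a \emph{position} in $\bb Z_d$, which is its label, except that $0'$ has position $0$. The set $F_0$ has a \emph{class} of columns for each $t \in \bb Z_d$. For $1 \le t \le d-2$, class $t$ consists of columns $f_t^r$ with $\abs{r} \le L$. For $t \in \{0,d-1\}$, it consists of columns $f_{t,k}^r$ with $\abs{r} \le L$ and $k \in \{0,1,2,3\}$. Thus $\abs{F_0} = (d+6)(2L+1)$. Subscripts $k$ are read modulo $4$. Put
\[
(\alpha_0,\beta_0) = (1,0), \quad (\alpha_1,\beta_1) = (0,0), \quad (\alpha_2,\beta_2) = (0,1), \quad (\alpha_3,\beta_3) = (1,1).
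\]

We define heights $\omega$. Consider a point whose column has class $t$ and superscript $r$, and whose row has position $t + \delta$ with $0 \le \delta \le d-1$. We call the point \emph{low} if $\delta \le 1$ and \emph{high} otherwise.
\begin{itemize}
\item A low point has height $2r$ if $\delta = 0$ and height $0$ if $\delta = 1$. To this we add $\alpha_k$ if its row is $0$, and $\beta_k$ if its row is $0'$, where the column is $f_{t,k}^r$.
\item A high point has height within $1$ of $(d+\delta)B$, where $B$ is sufficiently large in terms of $d$ and $L$. These heights, together with $1$, are linearly independent over $\bb Q$.
\end{itemize}
Let $z_k$ be the row $0'$ for even $k$ and the row $0$ for odd $k$. Then $f_{t,k}^r$ and $f_{t,k+1}^r$ have the same height in row $z_k$.

Let $Q = Q(x)$ be a maximal cell of $\ms S^\omega$. Call a column of class $t$ \emph{active} if it has points of $Q$ in both positions $t$ and $t+1$. Put $\mu_k := \max(x_0 - \alpha_k, x_{0'} - \beta_k)$. If $f_t^r$, $f_{0,k}^r$, or $f_{d-1,k}^r$ is active, then respectively
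\[
x_t - x_{t+1} = 2r, \qquad \mu_k - x_1 = 2r, \qquad x_{d-1} - \mu_k = 2r.
\]
The $\mu_k$ differ by at most $1$, so all active columns of one class have the same superscript $r$, and in classes $0$ and $d-1$ also the same $\mu_k$. Moreover $\max(\mu_0,\mu_2) = \mu_1 = \mu_3 + 1$. Hence
\begin{equation} \label{wrap}
\text{if $f_{t,0}^r$ and $f_{t,3}^r$ are both active, then no other column of class $t$ is active.}
\end{equation}

Define $\eta_Q$ by
\[
\eta_Q(d-1,f_{d-1,k}^r) = \tilde k, \quad \eta_Q(1,f_{0,k}^r) = -\tilde k, \quad \eta_Q(z_k,f_{0,k}^r) = \tfrac12, \quad \eta_Q(1,f_1^r) = \pm 20,
\]
and $\eta_Q = 0$ elsewhere. Here $\tilde k = k$, except that $\tilde 0 = 4$ for the column $f_{t,0}^r$ when $f_{t,0}^r$ and $f_{t,3}^r$ are both active. The last sign is $+$ if every class has an active column and their superscripts form a vector in $E$, and it is $-$ otherwise.

We check the consistency of these functions. Let $X \subseteq Q$ be a circuit. Since $\omega(X) = 0$, all of its points are low. There are two cases.

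\paragraph{Case 1:} $X$ uses only classes $0$ and $d-1$. If it passes through row $1$ or row $d-1$, it does so along two active columns of one class. By \eqref{wrap}, the exception $\tilde 0 = 4$ is in force for that class exactly when these two columns have subscripts $0$ and $3$. So $\eta_Q(X)$ does not depend on $Q$.

\paragraph{Case 2:} $X$ uses one of the classes $1,\dots,d-2$. Each of these classes has at most one active column. So $X$ runs through all of them from row $1$ to row $d-1$, and continues at both ends along active columns of classes $0$ and $d-1$. It therefore determines the vector of active superscripts, and hence the sign of the term $\pm 20$. The other terms of $\eta_Q(X)$ total at most $10$ in absolute value. So $\eta_Q(X)$ is nonzero, and its sign does not depend on $Q$.

\medskip

Add one sufficiently small generic function to all of the $\eta_Q$ to remove the zero values in Case 1. Proposition~\ref{glue} then gives a triangulation $\ms T_E$ of $I \times F_0$ refining $\ms S^\omega$.

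\subsection{The lower bound}

We need one more way to rule out a flip. It is proved in the appendix.

\begin{prop} \label{swap}
Let $\ms T$ be a triangulation of a product of two simplices. Let $v$ be a row or column on a circuit $X$, with $vu^- \in X^-$ and $vu^+ \in X^+$. Let $v'$ be a vertex of the same kind as $v$ which is not on $X$. If $\ms T$ contains both $(X^- \setminus \{vu^-\}) \cup \{v'u^-\}$ and $\{vu^-,v'u^+\}$, then it has no flip on $X$.
\end{prop}

Fix $r = (r_0,\dots,r_{d-1}) \in R$. We consider only columns of class $t$ with superscript $r_t$, and we drop the superscripts. For $z \in \{0,0'\}$, let $X(k,z,k')$ be the circuit
\[
z,\ f_{0,k'},\ 1,\ f_1,\ 2,\ \dots,\ f_{d-2},\ d-1,\ f_{d-1,k},\ z,
\]
whose negative part matches the column of class $t$ to the row of position $t+1$. We arrange twelve of these circuits in a cyclic sequence by the rule
\begin{equation} \label{twelve}
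X(k,z_k,k) \to X(k+1,z_k,k) \to X(k+1,z_k,k+1) \to X(k+1,z_{k+1},k+1).
\end{equation}
Let $\ms M_r$ be the set of their twelve negative parts.

Each of the twelve circuits has $\omega(X) = 2\sum_t r_t = 0$. It is the set of all low points in the face spanned by its rows and columns, so for large $B$ it is a cell of $\ms S^\omega$. Since $(1,f_1) \in X^+$, Case 2 and Proposition~\ref{glue} show that
\begin{equation} \label{bit}
\ms M_r \subseteq \ms T_E \quad \text{if and only if} \quad r \in E.
\end{equation}

\begin{prop} \label{stable}
Let $\ms T$ and $\ms T'$ be triangulations of $I \times F_0$ which differ by a flip and which both have the same orders as $\ms T_E$. If $\ms M_r \subseteq \ms T$, then $\ms M_r \subseteq \ms T'$.
\end{prop}

\begin{proof}
Suppose not. Then the flip is on a circuit $Y$ with $Y^- \subseteq X^-$ for one of the twelve circuits $X$. The orders do not change, so $\abs{Y^-} \ge 3$. Every two-element matching in $Y$ therefore belongs to $\ms T$, and hence to $\ms T_E$.

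We first show that $Y = X$. Write $i_t$ and $g_t$ for the row of position $t$ and the column of class $t$ on $X$. Suppose that $Y^+$ has a high point $i_{t+\delta}g_t$, where $2 \le \delta \le d-1$. Then $i_{t+1}g_t \in Y^-$, so $i_{t+1}g_s \in Y^+$ for some $s \ne t$. Compare
\[
M := \{ i_{t+\delta}g_t,\ i_{t+1}g_s \} \in \ms T_E \qquad \text{with} \qquad M' := \{ i_{t+1}g_t,\ i_{t+\delta}g_s \}.
\]
We ignore terms bounded independently of $B$. If $s = t+1$, then $\omega(M) = (d+\delta)B$ and $\omega(M') \le (d+\delta-1)B$. Otherwise both points of $M$ are high, so $\omega(M) \ge 2dB$, while $\omega(M') \le (2d-1)B$. In both cases $\omega(M') < \omega(M)$, which is impossible because $\ms T_E$ refines $\ms S^\omega$. So all points of $Y$ are low, which forces $Y = X$.

Now $X$ is obtained from its predecessor in \eqref{twelve} by replacing one vertex $v'$ with a vertex $v$. The first matching in Proposition~\ref{swap} is the negative part of this predecessor, so it belongs to $\ms T$. For the three arrows in \eqref{twelve}, the second matching is, respectively,
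\begin{gather*}
\{(z_k,f_{d-1,k+1}),\ (d-1,f_{d-1,k})\}, \qquad \{(1,f_{0,k+1}),\ (z_k,f_{0,k})\}, \\
\{(z_{k+1},f_{d-1,k+1}),\ (z_k,f_{0,k+1})\}.
\end{gather*}
Each has the same value of $\omega$ as the other matching on its four vertices, so the square face which it spans is a cell of $\ms S^\omega$. In a maximal cell $Q$ containing this square, the three matchings have $\eta_Q$-values $k$, $-k-\frac12$, and $0$, while the opposite matchings have values $k+1$, $-k$, and $\frac12$. For $k = 3$ this uses $\tilde 0 = 4$, which applies because both columns of each of the first two squares are active. So the three matchings belong to $\ms T_E$, and hence to $\ms T$. By Proposition~\ref{swap} there is no flip on $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main3}]
Apply Lemma~\ref{freeze} to each $\ms T_E$. The number of columns added in its proof depends only on $d$ and $\abs{F_0}$, so we obtain triangulations $\widehat{\ms T}_E$ of a single product $I \times F$ with $\abs{F} = O(L)$. Every triangulation in the component of $\widehat{\ms T}_E$ has the same orders on $F_0$ as $\ms T_E$. By Proposition~\ref{stable}, every such triangulation contains $\ms M_r$ for all $r \in E$.

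If $\widehat{\ms T}_E$ and $\widehat{\ms T}_{E'}$ are in the same component, then \eqref{bit} gives $E \subseteq E'$, and by symmetry $E = E'$. Thus $\comp(I \times F) \ge 2^{(L/d)^{d-1}}$. Taking $L$ to be a small constant multiple of $n$ and using \eqref{monotone}, we get the bound for all large $n$. Theorem~\ref{main2} covers the remaining $n \ge 139$ after decreasing $c_1$.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition~\ref{match}}

Part 1 holds because matchings with the same vertices have the same barycenter. For part 2, restrict $\ms T$ to the face spanned by $v$ and the vertices of $\sigma$, and extend $\sigma$ to a maximal simplex of this face.

For part 3, let the path have vertices $v_0,v_1,\dots$, and suppose that its part up to $v_{s-1}$ belongs to $\ms T$. Let $v_s$ attach at $v_t$. If $t < s-1$, then
\[
\{v_sv_t,\ v_{t+1}v_{t+2},\ \dots,\ v_{s-2}v_{s-1}\} \quad \text{and} \quad \{v_tv_{t+1},\ \dots,\ v_{s-1}v_s\}
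\]
both belong to $\ms T$, contradicting part 1. So $t = s-1$, and we continue by induction.

For part 4, there are different maximal simplices $\tau \in \ms T$ and $\tau' \in \ms T'$ with a common interior point. Subtracting its two barycentric representations gives a nonzero affine dependence whose negative part lies in $\tau$ and whose positive part lies in $\tau'$. Any such dependence contains a circuit with the same signs. \qed

\subsection{Proofs of Propositions \ref{block} and \ref{swap}}

\begin{proof}[Proof of Proposition~\ref{block}]
Besides the type matchings, $\ms T$ contains
\[
\{if,au,jw\}, \quad M = \{if,bu',jw'\}, \quad M_1 := \{iu,ac,bu'\}, \quad M_2 := \{aw,bc,jw'\}.
\]
The matching $X^+$ is either $\{jf,iu',bw'\}$ or $\{bf,ju',iw'\}$. In the second case $\ms T$ would contain $\{iw',bu'\} \subseteq X$ as well as the type matching $\{iu',bw'\}$. So the first case holds, and $\{jf,iu'\} \in \ms T$.

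By Proposition~\ref{match}(3), the path $\{if,iu,au,aw,jw\}$ belongs to $\ms T$. We attach $u'$, $c$, $b$, and $w'$ in turn, using Proposition~\ref{match}(1) to exclude all but one possibility each time.

\paragraph{Claim 1:} $u'$ attaches at $i$. Attaching at $a$ gives $\{au',iu\}$, which is excluded by the type matching $\{iu',au\}$. Attaching at $j$ gives $\{ju',if\}$, excluded by $\{jf,iu'\}$.

\paragraph{Claim 2:} $c$ attaches at $a$. Attaching at $i$ or $j$ gives $\{ic,au\}$ or $\{jc,aw\}$, excluded by the type matchings $\{ac,iu\}$ and $\{ac,jw\}$.

\paragraph{Claim 3:} $b$ attaches at $u'$. Attaching at $u$ or $w$ gives $\{bu,ac\}$ or $\{bw,ac\}$, excluded by the type matchings $\{au,bc\}$ and $\{aw,bc\}$. Attaching at $f$ gives $\{bf,iu'\}$, excluded by $M$. Attaching at $c$ gives $\{bc,au,iu'\}$, excluded by $M_1$.

\paragraph{Claim 4:} $w'$ attaches at $j$. Attaching at $i$ gives $\{iw',bu'\}$, which was excluded above. Attaching at $a$ or $b$ gives $\{aw',jw\}$ or $\{bw',ac,jw\}$, both excluded by $M_2$.

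\medskip

The resulting simplex contains $M \cup p^+ \cup p^-$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{swap}]
Suppose that there is a flip on $X$. By Proposition~\ref{match}(2) and the equality of the links, there is a vertex $u$ of $X$ such that $(X \setminus \{x\}) \cup \{v'u\} \in \ms T$ for all $x \in X^+$.

If $u = u^-$, then taking $x \ne vu^+$ gives $\{vu^+,v'u^-\} \in \ms T$, which is incompatible with $\{vu^-,v'u^+\}$. Otherwise take $x = vu^+$, and let $P$ be the path in $X$ from $u^-$ to $u$ which avoids $v$. It begins with an edge of $X^+$ and ends with an edge of $X^-$. Then $(P \cap X^+) \cup \{v'u\}$ and $(P \cap X^-) \cup \{v'u^-\}$ are different matchings in $\ms T$ with the same vertices, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{shapes}}

Let $V$ be the set. Any two of its vertices lie on a cycle with at most five vertices, so they are at distance at most two. After a translation, $V \subseteq \{-1,0,1\}^2$. The colors in this box are
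\[
\begin{matrix} 1 & 2 & 3 \\ 4 & 0 & 1 \\ 2 & 3 & 4 \end{matrix}
\]
If $V$ contains no corner of the box, it lies in a cross. A quarter turn multiplies all colors by $2$, so we may otherwise assume that $(1,1) \in V$. Then $(0,-1) \notin V$. Also $(-1,-1) \notin V$, for otherwise $(0,1) \notin V$, and every path in $V$ between these two corners would pass through the origin.

If $(1,0) \in V$, then $(-1,1) \notin V$, and $V$ contains at most one of $(-1,0)$ and $(1,-1)$. So $V$ lies in a P-shape with square $\{0,1\}^2$. If $(1,0) \notin V$, then $(1,-1) \notin V$, since its only possible neighbor would be the origin. So $V$ lies in the P-shape formed by $\{-1,0\} \times \{0,1\}$ and $(1,1)$. \qed

\subsection{Proof of Proposition~\ref{count}}

A \emph{tope} of $\ms T$ is a simplex of $\ms T$ with exactly one point in each column. Its \emph{degree} $u \in \bb Z_{\ge 0}^I$ records the number of its points in each row. We use the known correspondence between topes and degrees \cite{OY13,LS18}, and prove what we need of it.

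Every $u \in \bb Z_{\ge 0}^I$ with sum $n$ is the degree of a tope. Indeed, $(u,1,\dots,1)/n$ lies in the convex hull of a forest in $\ms T$. Multiplying its barycentric coordinates by $n$ gives nonnegative edge weights with integer sums at all vertices. By removing leaves one at a time, we see that the weights are integers. They sum to $1$ in each column, so their support is a tope of degree $u$.

Let $\tau$ and $\tau'$ be topes of $\ms T$ with degrees $u$ and $u'$. We claim that if $if \in \tau$ and $u'_j \le u_j$ for all $j \ne i$, then $if \in \tau'$. For each column in which the topes differ, draw an arc from its row in $\tau$ to its row in $\tau'$. By Proposition~\ref{match}(1) there is no directed cycle. If $if \notin \tau'$, then following arcs from $i$ leads to a sink $j \ne i$, and $u'_j > u_j$. This proves the claim. In particular, there is only one tope $\tau_u$ of degree $u$.

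For each point $if$, the claim shows that $\{ (u_j)_{j \ne i} : if \in \tau_u \}$ is a down-set in $\{0,\dots,n\}^{m-1}$. These $mn$ down-sets determine the topes. Every matching in $\ms T$ lies in a spanning tree in $\ms T$, and hence in a tope. So the topes determine $\ms T$ by Proposition~\ref{match}(1) and (4). A down-set in $\{0,\dots,n\}^{m-1}$ is determined by $(n+1)^{m-3}$ two-dimensional slices, and each slice has at most $\binom{2n+2}{n+1} \le 4^{n+1}$ possibilities. The number of triangulations is thus at most $4^{mn(n+1)^{m-2}}$. \qed

\end{document}
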